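\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{mydef}{DEFINITION}
\newtheorem{thm}{THEOREM}
\newtheorem{cor}{COROLLARY}
\newtheorem{lem}{Lemma}

\newcommand\R{{\mathbb R}}
\newcommand\cE{{\mathcal E}}
\newcommand\one{{\mathbf 1}}
\newcommand\eps{\varepsilon}
\renewcommand\rho\varrho

\begin{document}

\title{\bf A Short Proof of the Energy Bounds for a Dilute Bose Gas with Partly Attractive Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Bose gas of low density $\rho$ with a repulsive interaction of scattering length $a$ has ground state energy $4\pi a\rho$ per particle, to leading order. Yin extended the upper bound to all radial finite-range potentials with $a>0$, and the lower bound to potentials with a repulsive core and a shallow or narrow attractive part. We give short, self-contained proofs of both theorems. For the upper bound we add the particles one at a time and normalize after each step. For the lower bound we show that a pair correlation function varies slowly; no cell decomposition or perturbation theory is needed. The relative errors improve from $(a^3\rho)^{1/4}$ to $(a^3\rho)^{1/3}$ and from $(a^3\rho)^{1/17}$ to $(a^3\rho)^{1/11}$.
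\end{abstract}

\section{Introduction and main theorems}

Dyson \cite{D}, Lieb and Yngvason \cite{LY}, and Lieb, Seiringer and Yngvason \cite{LSY} established that a three dimensional Bose gas with a non-negative interaction has ground state energy per particle
\begin{equation}\label{leading}
e(\rho)=4\pi a\rho\,(1+o(1)),\qquad a^3\rho\to0,
\end{equation}
in units with $\hbar=2m=1$. For such interactions the next order is now known too \cite{YY,FS}. Much less is known when the potential changes sign; see the recent account in \cite{RT}. Lee \cite{L} proved the lower bound in (\ref{leading}) for a class of potentials with a shallow negative part. Yin \cite{Y} proved the upper bound assuming only that the scattering length is positive, and the lower bound for negative parts that are shallow or narrow. The operator inequality behind his lower bound was later applied to the dynamics by Jeblick and Pickl \cite{JP}. The purpose of this paper is to give simpler proofs of Yin's two theorems.

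We keep the setting of \cite{Y}. A \emph{potential} is a radial measurable function $\R^3\to(-\infty,\infty]$ of compact support whose negative part is in $L^{3/2}$. Fix a potential $v$ that vanishes for $|x|>R_0$. Let $E(N,\Lambda)$ be the bosonic ground state energy of
\begin{equation}
H_N=\sum_{i=1}^N-\Delta_i+\sum_{i<j}v^a(x_i-x_j),\qquad v^a(x)=a^{-2}v(x/a),
\end{equation}
on the cubic torus of volume $\Lambda=L^3$. All limits are taken with $N/\Lambda\to\rho$. We write $\theta_r$ for the indicator function of $\{|x|\le r\}$, and identify radial functions with functions of $|x|$.

\begin{mydef}[Scattering length]
For a potential $w$,
\begin{equation}\label{SL}
SL(w)=\frac1{4\pi}\inf\Big\{\int_{\R^3}|\nabla\phi|^2+\tfrac12w|\phi|^2\ :\ \lim_{|x|\to\infty}\phi(x)=1\Big\}.
\end{equation}
\end{mydef}

Throughout, $SL(v)=1$, so that $SL(v^a)=a$. The trial function $\max\{1-R_0/|x|,0\}$ shows that $R_0\ge1$. As in \cite{Y}, $f_1$ denotes the zero-energy scattering solution of $v$, that is, the minimizer in (\ref{SL}). It is radial and non-negative, and
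\begin{equation}\label{tail}
f_1(x)=1-1/|x|\qquad\text{for }|x|\ge R_0.
\end{equation}
We state the upper bound first.

\begin{thm}
Let $M=\|f_1\|_\infty<\infty$ and $Y=(\frac{4\pi}3a^3\rho)^{1/3}$. If
\begin{equation}\label{small}
3Y+(2R_0Y)^3<3/4,
\end{equation}
then, with an absolute constant $C$,
\begin{equation}\label{upper}
\limsup_{N\to\infty}\frac{E(N,\Lambda)}{4\pi a\rho N}\le1+CY+CM^4R_0^4Y^3.
\end{equation}
If $v$ is integrable, the left side is at most $1+C_vY$ at every density, where $C_v$ depends only on $M$, $R_0$ and $\|v\|_1$.
\end{thm}

Note: Theorem 1 of \cite{Y} has the larger error $Y^{3/4}$. It is stated for fixed $v$ and $Y\le1$, with a constant depending on $M$. Its proof is carried out for $Y^{-3/4}>\max\{2R_0,4\}$, which implies (\ref{small}). We show in the appendix that on the whole range $Y\le1$ the constant cannot depend on $M$ alone, and that hard cores cannot be admitted there in general.

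We turn to the lower bound. For $0<r_1\le R_0$, let $K$ be the least number of sets of diameter at most $r_1$ that cover a closed ball of radius $R_0$. It depends only on $R_0/r_1$, and $K\le\lceil2\sqrt3R_0/r_1\rceil^3$.

\begin{thm}
Let $v=v_++v_-$, where $v_\pm$ are potentials that vanish for $|x|>R_0$ and satisfy $v_+\ge\lambda_+\theta_{r_1}$ and $v_-\ge-\lambda_-$, with $\lambda_\pm>0$. No sign condition is imposed on $v_-$. Suppose that for some $t>0$
\begin{equation}\label{hyp}
SL\big(2K(v+tv_-)\big)\ge0\qquad\text{and}\qquad\lambda_+\ge(1+t^{-1})\,5K\lambda_-.
\end{equation}
Put $\sigma=SL(2\lambda_-\theta_{r_1})>0$. Then, for $a^3\rho<R_0^{-4}$,
\begin{equation}\label{lower}
\liminf_{N\to\infty}\frac{E(N,\Lambda)}{4\pi a\rho N}\ge1-\Big(65+\frac{48\pi}\sigma\Big)(a^3\rho)^{1/11}.
\end{equation}
\end{thm}

Note: This is Theorem 2 of \cite{Y}, with the explicit constants $c_1=2K$ and $c_2=5K$, and with the exponent $1/11$ in place of $1/17$.

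The two corollaries of \cite{Y}, on shallow and on narrow negative parts, are both contained in the following one.

\begin{cor}
There is $\eps>0$, depending only on $r_1$, $R_0$ and $\lambda_+$, such that (\ref{hyp}) can be replaced by the conditions $\lambda_+\ge10K\lambda_-$ and $\|\min\{v_-,0\}\|_{3/2}\le\eps$.
\end{cor}

\begin{proof}
On the ball $B=\{|x|\le R_0\}$, the Sobolev and Poincar\'e inequalities give $\int_B|\nabla\phi|^2+\lambda_+\theta_{r_1}|\phi|^2\ge S\|\phi\|_{L^6(B)}^2$ for some $S>0$. By H\"older's inequality, $\int|\nabla\phi|^2+K(v_++2v_-)|\phi|^2\ge0$ if $\eps=S/(2K)$. Hence (\ref{hyp}) holds with $t=1$.
\end{proof}

Remark: We compare the proofs with the earlier ones. Our trial state is a product over the particles, as in \cite{D,LSY,Y}. We normalize each factor in its last variable. All cross terms in the kinetic energy then vanish, by the identity known in statistics as the chain rule for Fisher information, and the marginals are explicit. This removes the comparison of states with particles deleted, which is the bulk of the proof in \cite{Y}.

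In the lower bound we follow Yin in separating the isolated pairs from the rest, and in the way $v$ is split. Lemma 1 below is a version of his operator inequality (see also \cite{JP}). He proves it by averaging over all divisions of the particles into two groups and analysing local densities in cubes. We prove it by counting pairs. For the isolated pairs, \cite{Y} uses the method of \cite{LY}: Neumann cells, Temple's inequality, and a superadditivity argument for overfull cells. We replace all of this by Steps 3 and 4 of Section 2.2, each of which rests on the Schwarz inequality.

The other ingredients are classical. The radial inequality (\ref{dyson}) and its use on Voronoi cells are from \cite{D,LY}. Discarding the particles that have a close neighbour, and bounding their number by the energy, is a device of \cite{LSS}. The kinetic energy of one particle is shared among many partners in \cite{LeY}. The positivity argument in Step 4 goes back to Onsager \cite{O}. No many-body result is quoted without proof.

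\section{Proofs}

By scaling we take $a=1$. We prove both bounds in finite volume, with $\rho=N/\Lambda$, for $N\ge3$ and $L$ so large that all balls that occur embed in the torus. Distances are taken on the torus, and $C$ denotes absolute constants.

\subsection{Proof of Theorem 1}

\begin{proof}
A trial function $\Psi\ge0$ need not be symmetric. Indeed, the square root of the symmetrization of $\Psi^2$ has the same norm and potential energy as $\Psi$ and, by the Schwarz inequality, no more kinetic energy.

\medskip\noindent\emph{Step 1. Adding one particle.}
Write $X=(x_1,\dots,x_n)$, and let $\nabla$ be the gradient in all the variables $(X,x)$. For $0\le n<N$ we shall choose bounded $H^1$ functions $G_n(X,x)\ge0$ with $Z_n(X):=\int G_n^2\,dx\ge\Lambda/4$. Define
\[
F_n=G_n/\sqrt{Z_n},\qquad\Psi_0=1,\qquad\Psi_{n+1}(X,x)=\Psi_n(X)F_n(X,x).
\]
Since $\int F_n^2\,dx=1$ for every $X$, each $\Psi_n$ is normalized, and $\int F_n\nabla_XF_n\,dx=0$. Thus, for real functions $\Phi(X)$,
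\[
\int|\nabla(\Phi F_n)|^2dx=|\nabla\Phi|^2+\Phi^2\int|\nabla F_n|^2dx.
\]
The choice $\Phi=\sqrt{Z_n}$ gives $\int|\nabla F_n|^2dx\le Z_n^{-1}\int|\nabla G_n|^2dx$. The choice $\Phi=\Psi_n$ then gives
\begin{equation}\label{add}
\langle\Psi_{n+1},H_{n+1}\Psi_{n+1}\rangle\le\langle\Psi_n,H_n\Psi_n\rangle+\int\frac{Q_n}{Z_n}\,\Psi_n^2\,dX,
\end{equation}
where
\[
Q_n(X)=\int\Big(|\nabla G_n|^2+\sum_{j\le n}v(x-x_j)G_n^2\Big)dx.
\]

\medskip\noindent\emph{Step 2. The choice of $G_n$.}
Let $b=1/Y$. By (\ref{small}), $b>2R_0\ge2$. Put $f(r)=f_1(\min\{r,b\})/f_1(b)$ and $q=2f'^2+vf^2$. Then $0\le f\le2M$, and for $r>R_0$ we have $f\le1$ and $|f'|\le2/R_0$. By (\ref{SL}) and (\ref{tail}), the energy of $f_1$ in a ball of radius $r\ge R_0$ is $4\pi(1-1/r)$. Hence
\begin{equation}\label{q}
\int_{|x|\le R_0}q\ge0,\qquad\int_{\R^3}q=\frac{8\pi}{1-Y}.
\end{equation}
Let $h$ equal $0$ on $[0,R_0]$, equal $1$ on $[2R_0,\infty]$, and be linear in between. Set $G_0=1$ and
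\[
G_n=f(d)h(s),\qquad d=\min_j|x-x_j|,\qquad s=\min_j\max\{|x-x_j|,\delta_j\},
\]
where $\delta_j=\frac12\min_{k\ne j}|x_j-x_k|$ (and $\delta_1=\infty$ if $n=1$). Here $f(d)$ is Dyson's factor, and $h(s)$ keeps the new particle away from close pairs. Note that $|\nabla d|^2\le2$ and $|\nabla s|^2\le2$.

If $d>2R_0$, then $h(s)=1$, because $s\ge d$. In that case $G_n^2\ge1-2\theta_b(d)/d$. Therefore
\begin{equation}\label{Z}
Z_n\ge\Lambda-n\int_{\R^3}\Big(\theta_{2R_0}+\frac{2\theta_b}{|x|}\Big)\ge\Lambda\big(1-(2R_0Y)^3-3Y\big)\ge\Lambda/4.
\end{equation}

\medskip\noindent\emph{Step 3. The bound on $Q_n$.}
Let $m(X)$ be the number of $j$ with $\delta_j\le2R_0$. We claim that
\begin{equation}\label{Q}
Q_n\le\frac{8\pi n}{1-Y}+CM^2R_0\,m.
\end{equation}
Consider first $x$ in the ball $B_j=\{|x-x_j|\le R_0\}$. If $\delta_j\le R_0$, then $G_n=0$ there. If $\delta_j>R_0$, then $|x-x_k|\ge2\delta_j-R_0>\delta_j$ for all $k\ne j$. So $B_j$ meets no other $B_k$, and $G_n=f(x-x_j)h(\delta_j)$ on $B_j$. The second factor does not depend on $x$ and $f\nabla f$ is odd, so the cross term in $|\nabla G_n|^2$ integrates to zero. By (\ref{q}), in both cases $B_j$ contributes to $Q_n$ at most
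\[
\int_{|x|\le R_0}q+|\nabla h(\delta_j)|^2\int_{|x|\le R_0}f^2\le\int_{|x|\le R_0}q+CM^2R_0\,\one(\delta_j\le2R_0).
\]
Outside all the balls the potential vanishes, and
\[
|\nabla G_n|^2\le2\Big(|f'(d)|+\frac{\one(s\le2R_0)}{R_0}\Big)^2\le\sum_jq(x-x_j)+\frac{10}{R_0^2}\,\one(s\le2R_0).
\]
The set $\{x:s\le2R_0\}$ is a union of $m$ balls of radius $2R_0$. So the outside contributes at most $n\int_{|x|>R_0}q+CR_0m$, and (\ref{Q}) follows.

\medskip\noindent\emph{Step 4. Summation.}
Under the probability density $\Psi_n^2$, the conditional density of $x_k$ given $x_1,\dots,x_{k-1}$ is $F_{k-1}^2\le16M^2/\Lambda$. A given pair is therefore within distance $4R_0$ with probability at most $CM^2R_0^3/\Lambda$, and $\int m\,\Psi_n^2\,dX\le CM^2R_0^3\rho n$. Insert this, (\ref{Z}) and (\ref{Q}) in (\ref{add}), and use $\sum_{n<N}n\le N^2/2$. We get
\[
\frac{E(N,\Lambda)}{4\pi\rho N}\le\frac{(1-Y)^{-1}+CM^4R_0^4\rho}{1-3Y-(2R_0Y)^3},
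\]
which implies (\ref{upper}).

Under (\ref{small}) we have $Y^3\le Y$. If (\ref{small}) fails, then $Y\ge1/(8R_0)$, and for integrable $v$ the constant trial function gives $E(N,\Lambda)/(4\pi\rho N)\le\|v\|_1/(8\pi)\le R_0\|v\|_1Y$. This proves the last assertion.
\end{proof}

\subsection{Proof of Theorem 2}

\begin{proof}
We shall use Dyson's radial inequality. If a potential $w$ vanishes for $|x|>s$ and $SL(w)$ is finite, then
\begin{equation}\label{dyson}
\int_0^s\big(|\psi'|^2+\tfrac12w|\psi|^2\big)r^2dr\ge SL(w)\,|\psi(s)|^2.
\end{equation}
To see this, take $\phi(x)=\psi(\min\{|x|,s\})/\psi(s)$ in (\ref{SL}). If $\psi(s)=0$, continue $\psi$ linearly to the value $\eps$ at $s+1$ and let $\eps\to0$. The sign of $w$ plays no role.

Put $r_{ij}=|x_i-x_j|$. Fix a normalized $\Psi$ of finite energy, and write
\[
\langle F\rangle=\int F|\Psi|^2,\qquad T=\sum_i\int|\nabla_i\Psi|^2,\qquad\cE=T+\frac12\sum_{i\ne j}\langle v(r_{ij})\rangle.
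\]
Sums over $i\ne j$ run over ordered pairs. For such a pair let
\[
d_{ij}=\min_{k\ne i,j}r_{jk}.
\]
This quantity does not depend on $x_i$. The following lemma, proved in Section 2.3, is the only place where (\ref{hyp}) is used.

\begin{lem}
Let $2R_0\le D\le\infty$ and $\eta_{ij}=\one(d_{ij}\le D)$. Let $\Omega_i$ be the set of configurations in which $\eta_{ij}=1$ and $r_{ij}\le R_0$ for some $j\ne i$. Then
\begin{equation}\label{lemma}
\sum_i\int_{\Omega_i}|\nabla_i\Psi|^2+\sum_{i\ne j}\langle\eta_{ij}v(r_{ij})\rangle\ge\lambda_-\sum_{i\ne j}\langle\eta_{ij}\theta_{r_1}(r_{ij})\rangle.
\end{equation}
\end{lem}

The case $D=\infty$ gives
\begin{equation}\label{apriori}
T+\lambda_-\sum_{i\ne j}\langle\theta_{r_1}(r_{ij})\rangle\le2\cE.
\end{equation}

We use two lengths, one below and one above the mean particle spacing. With $y=\rho^{1/11}$, let $R=y^{-10/3}$ and $\ell=y^{-4}$. Since $\rho<R_0^{-4}\le1$, we have $R_0\le R\le\ell$. Moreover,
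\begin{equation}\label{scales}
\rho R^3=\frac1{\rho\ell^3}=\frac\ell{R^{3/2}}=y.
\end{equation}
Let $\chi_{ij}=\one(d_{ij}>2R)$. The proof is a study of the correlation function of the isolated pairs,
\begin{equation}\label{g}
g(r)=\sum_{i\ne j}\int\chi_{ij}\int_{S^2}|\Psi|^2\big|_{x_i=x_j+r\omega}\,d\omega\prod_{k\ne i}dx_k,
\end{equation}
where $d\omega$ has total mass $4\pi$. We show that $g$ is at most about $\cE$ on $[R,\ell]$, and that its average is at least about $4\pi\rho N$.

\medskip\noindent\emph{Step 1. The energy bounds $g(R)$.}
Fix $i$. If $\chi_{ij}=1$ and $r_{ij}\le R$, then $r_{ik}>R$ for all $k\ne i,j$. So this happens for at most one $j$, and never on the set $\Omega_i$ of Lemma 1 with $D=2R$. For this $D$ we have $\eta_{ij}=1-\chi_{ij}$. Subtract from $\cE$ half of the left side of (\ref{lemma}), which is non-negative. We obtain
\begin{equation}\label{gR}
\cE\ge\sum_{i\ne j}\int\chi_{ij}\theta_R(r_{ij})\big(|\nabla_i\Psi|^2+\tfrac12v(r_{ij})|\Psi|^2\big)\ge g(R).
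\end{equation}
The second inequality is (\ref{dyson}) with $w=v$, applied on each ray $x_i=x_j+r\omega$.

\medskip\noindent\emph{Step 2. Few particles have a close neighbour.}
Let $I$ be the set of $i$ such that $r_{ij}>2R$ for all $j\ne i$. We claim that
\begin{equation}\label{I}
\langle N-|I|\rangle\le6R^3\cE/\sigma.
\end{equation}
For a function $\psi$ on $[0,s]$ with $s\le2R$, put $e=\int_0^s(|\psi'|^2+\lambda_-\theta_{r_1}|\psi|^2)r^2dr$. By (\ref{dyson}), $|\psi(r)|^2\le e/\sigma$ for $r_1\le r\le s$. Also $\sigma\le\lambda_-r_1^3/3$, by taking $\phi=1$ in (\ref{SL}). Hence
\begin{equation}\label{ray}
\int_0^s|\psi|^2r^2dr\le\frac e{\lambda_-}+\frac{8R^3e}{3\sigma}\le\frac{3R^3}\sigma\,e.
\end{equation}
Now fix all particles except $x_i$. Split the set of positions $x_i$ for which $i\notin I$ according to the nearest particle $x_j$. Each piece is star-shaped about $x_j$, with rays of length at most $2R$. Apply (\ref{ray}) on every ray, integrate, and sum over $i$. This bounds $\langle N-|I|\rangle$ by $3R^3/\sigma$ times the left side of (\ref{apriori}), and (\ref{I}) follows.

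\medskip\noindent\emph{Step 3. The function $g$ hardly grows between $R$ and $\ell$.}
By (\ref{g}), $\sqrt{g(r)}$ is the $L^2$ norm of $\Psi|_{x_i=x_j+r\omega}$ for a measure that does not depend on $r$. Write the difference of the values at $r$ and at $R$ as the integral of the radial derivative. The triangle and Schwarz inequalities give, for $R\le r\le\ell$,
\[
\big(\sqrt{g(r)}-\sqrt{g(R)}\,\big)^2\le\ell\sum_i\int|\nabla_i\Psi|^2\sum_{j:\,R\le r_{ij}\le\ell}\frac{\chi_{ij}}{r_{ij}^2}.
\]
For fixed $i$, the balls of radius $R$ around the points $x_j$ with $\chi_{ij}=1$ are disjoint. If $r_{ij}\ge R$, each point $z$ of the $j$th ball has $|z-x_i|\le2r_{ij}$. So the inner sum is at most
\[
\frac3{4\pi R^3}\int_{|z|\le2\ell}\frac4{|z|^2}\,dz=\frac{24\,\ell}{R^3}.
\]
By (\ref{apriori}), $T\le2\cE$. With (\ref{scales}) and (\ref{gR}) we conclude that
\begin{equation}\label{gr}
g(r)\le(1+7y)^2\,\cE\qquad\text{for }R\le r\le\ell.
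\end{equation}

\medskip\noindent\emph{Step 4. The average of $g$.}
Let $\varphi=6\theta_{\ell/2}/(\pi\ell^3)$ and $U=\varphi*\varphi$. Then $U$ is radial, non-negative and supported in $\{|x|\le\ell\}$, with $\int U=1$ and $U(0)\le2\ell^{-3}=2\rho y$. For every configuration, the Schwarz inequality on the torus gives
\[
\sum_{i,j\in I}U(r_{ij})=\int\Big(\sum_{i\in I}\varphi(z-x_i)\Big)^2dz\ge\frac{|I|^2}\Lambda\ge\rho N-2\rho(N-|I|).
\]
The diagonal terms add up to at most $2\rho Ny$. In all other terms $\chi_{ij}=1$ and $r_{ij}>R$. Taking expectations and using (\ref{I}) and (\ref{gr}), we find
\[
\rho N(1-2y)-\frac{12y}\sigma\,\cE\le\int_R^\ell U(r)g(r)\,r^2dr\le\frac{(1+7y)^2}{4\pi}\,\cE.
\]
Since $y\le1$, it follows that
\[
\frac{\cE}{4\pi\rho N}\ge\frac{1-2y}{1+(63+48\pi/\sigma)y}\ge1-\Big(65+\frac{48\pi}\sigma\Big)y.
\]
As $\Psi$ was arbitrary, this proves (\ref{lower}).
\end{proof}

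\subsection{Proof of Lemma 1}

\begin{proof}
Let $u=(v+tv_-)/(1+t)=v_-+v_+/(1+t)$. By the second condition in (\ref{hyp}),
\begin{equation}\label{u}
u\ge-\lambda_-\theta_{R_0},\qquad v=u+\frac t{1+t}v_+\ge u+5K\lambda_-\theta_{r_1}.
\end{equation}
The first condition says that $SL(2K(1+t)u)\ge0$. Applying (\ref{dyson}) on each ray, we get
\begin{equation}\label{ball}
\int_{|x|\le R_0}K^{-1}|\nabla\phi|^2+u|\phi|^2\ge0\qquad\text{for all }\phi\in H^1.
\end{equation}
We divide the pairs with $\eta_{ij}=1$ into two classes. The kinetic energy controls the first class, and the core controls the second.

Suppose that $r_1<d_{ij}\le D$. This condition does not involve $x_i$, so we may apply (\ref{ball}) in the variable $x_i$ on the ball around $x_j$. For fixed $i$, the points $x_j$ in question are more than $r_1$ apart. At most $K$ of them are within $R_0$ of $x_i$, and outside $\Omega_i$ none is. Therefore
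\begin{equation}\label{good}
\sum_{i\ne j}\big\langle\one(r_1<d_{ij}\le D)\,u(r_{ij})\big\rangle\ge-\sum_i\int_{\Omega_i}|\nabla_i\Psi|^2.
\end{equation}

The remaining pairs have $d_{ij}\le r_1$. Call such a pair \emph{bad} if also $r_{ij}\le R_0$. By (\ref{u}) and (\ref{good}), it is enough to show that in every configuration
\begin{equation}\label{count}
\#\{\text{bad pairs}\}\le4K\sum_{k\ne l}\eta_{kl}\theta_{r_1}(r_{kl}).
\end{equation}
Let $n_l$ be the number of $k\ne l$ with $r_{kl}\le r_1$. Charge each bad pair $(i,j)$ to a member $l\in\{i,j\}$ with $n_l=\max\{n_i,n_j\}$. Since $n_j\ge1$, we have $n_l\ge1$.

Fix a particle $l$ that is charged. The other member $p$ of any pair charged to $l$ satisfies $r_{pl}\le R_0$ and $n_p\le n_l$. A set of diameter at most $r_1$ that contains $x_p$ contains at most $n_p+1\le2n_l$ particles. So there are at most $2Kn_l$ choices for $p$. Counting both orders, at most $4Kn_l$ pairs are charged to $l$.

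Finally, a bad pair $(i,j)$ and a particle that realizes $d_{ij}$ are three particles with mutual distances at most $R_0+r_1\le D$. A charged particle $l$ thus has two others within distance $D$, so $\eta_{kl}=1$ for every $k\ne l$. Hence $n_l=\sum_{k:\,k\ne l}\eta_{kl}\theta_{r_1}(r_{kl})$, and summing over the charged particles gives (\ref{count}).
\end{proof}

\section{Appendix}

We justify the note after Theorem 1. Nothing here is needed for the proofs above.

Let $w$ equal $\lambda$ for $|x|\le1$, equal $-2k^2$ for $1<|x|\le2$, and vanish elsewhere. Here $\lambda$ is large and fixed, and $0<k^2\le3/2$. If $f$ is the zero-energy solution, then in the well $rf(r)$ is proportional to $\sin(k(r-1)+\alpha)$, where $\tan\alpha=k\kappa^{-1}\tanh\kappa$ and $\kappa=\sqrt{\lambda/2}$. For large $\lambda$ we have $k+\alpha<\pi/2$. So $f$ is positive, and
\[
a:=SL(w)=2-k^{-1}\tan(k+\alpha).
\]
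This is positive for small $k$ and negative for $k^2=3/2$. Hence $a$ takes arbitrarily small positive values. For these, $w=v^a$ with $SL(v)=1$. Also $\|f_1\|_\infty=\|f\|_\infty\le2$, because $f$ increases on $[0,1]$ and $rf(r)$ increases on $[1,2]$ to the value $2-a$.

Now tile the torus by equal cubes of side between $1/4$ and $1/2$, with occupation numbers $n_Q$. Each cube is within distance $2$ of at most $C_0$ cubes, with $C_0$ absolute. If $\lambda\ge6C_0$, then
\[
\sum_{i\ne j}w(x_i-x_j)\ge\lambda\sum_Qn_Q(n_Q-1)-3C_0\sum_Qn_Q^2\ge\lambda N\Big(\frac\rho{128}-1\Big).
\]
At $\rho=256$ this gives $E(N,\Lambda)/N\ge\lambda/2$ for every $k$. As $a\to0$, the ratio $E(N,\Lambda)/(4\pi a\rho N)$ is therefore unbounded, although $a^3\rho\to0$ and $M\le2$. So the constant in the upper bound cannot depend on $M$ alone. For a hard core ($\lambda=\infty$, $\alpha=0$), the energy at $\rho=256$ is infinite, since two particles must share a cube.

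\end{document}
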